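\documentclass[12pt]{article}
\usepackage{fullpage, amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\def\Fp{\mathbb{F}_p}
\def\PP{\mathbb{P}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\gothm{\mathfrak{m}}
\def\gotho{\mathfrak{o}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}

\title{Teichm\"uller expansions and the Berkovich spectrum of Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a perfect ring of characteristic $p$. Kedlaya proved that the
Berkovich spectrum of $R$, for the trivial norm, is a strong deformation
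retract of the spectrum of the Witt ring $W(R)$, for the $p$-adic norm.
We give a short, self-contained proof. Over the tilt of an algebraically
closed field, every Witt vector can be expanded with Teichm\"uller
coefficients in powers of a generator of the kernel of Fontaine's map
$\theta$. These expansions give a formula for Kedlaya's homotopy, from which
its continuity and its other properties follow directly. We also reprove that
the fibres of the retraction are trees under pointwise comparison.
\end{abstract}

\section*{Introduction}

The closed unit disc in Berkovich's analytic geometry contracts onto its Gauss
point, and the contraction is given by a formula
\cite[Remark~6.1.3(ii)]{berkovich}. At time $t$, a seminorm $\beta$ on a
polynomial ring has moved to the seminorm
$f \mapsto \max_i \{\beta(f_i) t^i\}$, where the $f_i$ are the Taylor
coefficients (divided derivatives) of $f$. The formula makes continuity
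obvious, and it works over any base.

Kedlaya \cite{kedlaya} found an analogue in mixed characteristic, in which the
polynomial ring is replaced by the Witt ring $W(R)$ of a perfect $\Fp$-algebra
$R$. His main result \cite[Theorem~7.8]{kedlaya} is a fibrewise strong
deformation retraction $H$ of $\calM(W(R))$ onto a copy of $\calM(R)$,
satisfying $H(H(\beta,s),t) = H(\beta,\max\{s,t\})$. As one cannot
differentiate with respect to $p$, his proof is indirect. It constructs Gauss
norms as quotient norms, and computes them by a division algorithm producing
``stable presentations.'' It uses completed tensor products to show that $H$
is well defined, and a local analysis of stability to show that $H$ is
continuous. For the composition law, it uses Newton polygons and the
factorization of Witt vectors into linear terms. The later treatments known to
us \cite[\S 6]{kedlaya-noetherian}, \cite[\S 3]{wear} rely on this argument.

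In this paper, we prove the theorem (Theorem~\ref{T:main}) without any of these
tools. We realize a point $\beta$ by a map from $W(R)$ to an algebraically
closed field $C$. This map lifts uniquely to Fontaine's ring $A_C$. Because
$C$ contains $p$-th roots of all its elements, each element of $A_C$ has an
expansion $\sum_i [a_i]\xi^i$, where $\xi$ generates the kernel of $A_C \to C$.
The $a_i$ take the place of Taylor coefficients: we put
\[
H(\beta,t)(x) = \max_i \{|a_i| (t/p)^i\}.
\]
This is independent of $C$ because algebraic closures are unique. The
composition law amounts to moving the centre of a disc. Finally, expansions
can be chosen in each factor of a product of rings, so the same formula holds
on a single compact space mapping onto $\calM(W(R))$; this gives continuity.

The proof occupies \S\S\ref{sec:tilts}--\ref{sec:homotopy}. It assumes only
the first properties of Witt vectors and of complete valued fields, and no
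result of \cite{kedlaya}. In \S\ref{sec:quotient}, we check that our $H$ is
the same map as Kedlaya's. In \S\ref{sec:fibres}, which is a supplement, we
reprove his theorem that the fibres are trees \cite[Theorem~7.12]{kedlaya}.
We do not treat his classification of the points of a fibre into four types.

Several ideas are borrowed. The plan of restricting Gauss norms from a larger
Witt ring, and of testing continuity on a compact cover, is Kedlaya's. The
material of \S\ref{sec:tilts} goes back to Fontaine \cite{fontaine}.
Teichm\"uller expansions in powers of $\xi$ are familiar from the theory of the
Fargues--Fontaine curve \cite{fargues-fontaine, lurie}. Monomial valuations on
regular local rings are likewise defined using expansions that are not unique
\cite[\S 3]{jonsson-mustata}. Our compact cover is a form of the Gel'fand
transform; products of valuation rings and fields are used as covers in
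\cite{bhatt-scholze, scholze-motives}.

\section{Spectra and tilts}
\label{sec:tilts}

This section fixes notation and recalls, with proofs, the standard facts that
we need about Fontaine's construction. Throughout the paper, $p$ is a prime,
rings are commutative and unital, seminorms are nonarchimedean, and $R,S$
denote perfect $\Fp$-algebras.

\begin{defn}
For a ring $A$, let $\calM(A)$ be the set of multiplicative seminorms
$\beta: A \to [0,1]$ with $\beta(1) = 1$ and $\beta(p) \leq p^{-1}$. This is
the Berkovich spectrum of $A$ for the $p$-adic seminorm, which on an
$\Fp$-algebra is the trivial norm. It is a closed subspace of $[0,1]^A$, hence
compact and Hausdorff, and we order it by pointwise comparison. A ring
homomorphism $g: A \to B$ induces a continuous map
$g^*: \calM(B) \to \calM(A)$. We write $\calH(\beta)$ for the completion of
$\Frac(A/\ker \beta)$.
\end{defn}

Recall \cite[Chapter~II]{serre} that $W(R)$ is $p$-adically complete with
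$W(R)/(p) = R$, that the Teichm\"uller map $a \mapsto [a]$ is multiplicative,
and that each element of $W(R)$ is uniquely of the form $\sum_i p^i[a_i]$. In
particular, $W(R)$ is a domain if $R$ is, and an element of $W(R)$ is a unit
if its image in $R$ is. The functor $W$ commutes with arbitrary products.

\begin{defn}
A \emph{geometric field} is an algebraically closed field $C$, complete for a
nonarchimedean absolute value with $|p| \leq p^{-1}$. We allow $C$ to have
characteristic $p$, and the absolute value to be trivial. The valuation ring
$\gotho_C$ is $p$-adically complete and separated. Put
\[
V_C = \varprojlim_{x \mapsto x^p} \gotho_C/(p), \qquad A_C = W(V_C).
\]
The perfect ring $V_C$ is the \emph{tilt} of $\gotho_C$.
\end{defn}

\begin{lemma} \label{L:theta}
There is a homomorphism $\theta: A_C \to \gotho_C$, natural in $C$, with the
following properties.
\begin{enumerate}
\item[(a)]
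Put $a^\sharp = \theta([a])$. Then $a \mapsto ((a^{1/p^n})^\sharp)_{n \geq 0}$
is a multiplicative bijection from $V_C$ to the set of sequences $(c_n)$ in
$\gotho_C$ with $c_{n+1}^p = c_n$.
\item[(b)]
Every homomorphism $f: W(R) \to \gotho_C$ equals $\theta \circ W(f^\flat)$ for
a unique homomorphism $f^\flat: R \to V_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x \equiv y \pmod p$, then $x^{p^n} \equiv y^{p^n} \pmod{p^{n+1}}$. Hence
the $n$-th ghost component induces a homomorphism
$W(\gotho_C/(p)) \to \gotho_C/(p^{n+1})$. Using the $n$-th projection
$V_C \to \gotho_C/(p)$, we obtain a homomorphism $A_C \to \gotho_C/(p^{n+1})$
sending $[a]$ to $\tilde{a}_n^{p^n}$, where $\tilde{a}_n$ lifts the $n$-th
component of $a$. These maps are compatible, as one checks on Teichm\"uller
elements; let $\theta$ be their limit. The formula
$a^\sharp = \lim_n \tilde{a}_n^{p^n}$ shows that reduction modulo $p$ is
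inverse to the map in (a). In (b), we must therefore take
$f^\flat(a) = (f([a^{1/p^n}]) \bmod p)_n$. This is a homomorphism, and $f$
agrees with $\theta \circ W(f^\flat)$ on Teichm\"uller elements, hence
everywhere.
\end{proof}

\begin{lemma} \label{L:kernel}
For $a \in V_C$, put $|a| = |a^\sharp|$.
\begin{enumerate}
\item[(a)]
The map $\sharp: V_C \to \gotho_C$ is surjective. The function $|\cdot|$ is a
multiplicative norm on $V_C$, and $b$ divides $a$ whenever $|a| \leq |b|$.
\item[(b)]
If $u^\sharp = p$, then $p - [u]$ generates $\ker \theta$.
\item[(c)]
For each $b \in V_C$, any generator $\xi$ of $\ker \theta$ is a nonzerodivisor
on $A_C/([b])$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), use Lemma~\ref{L:theta}(a). Surjectivity holds because we can extract
$p$-th roots in $\gotho_C$, and $a^\sharp = 0$ forces $a=0$. If
$|a| \leq |b| \neq 0$, we obtain $a/b$ by dividing sequences term by term.
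Then $b$ also divides $a-b$, so $|a-b| \leq |b|$.

In (b), clearly $\theta(p-[u]) = 0$. Let $x = [a] + py$ lie in $\ker \theta$.
Then $|a| \leq |p| = |u|$, so $a = uc$ for some $c$. If $p=0$ in $C$, then
$u=a=0$ and we are done. Otherwise $x = -[c](p-[u]) + px'$, where $x' = y+[c]$
again lies in $\ker \theta$. Repeat, and use the $p$-adic completeness of $A_C$.

For (c), note that $A_C$ is a domain and $\xi \neq 0$; this settles the case
$b=0$. If $b \neq 0$ and $\xi x = [b]y$, then $\theta(y) = 0$. So $y = \xi y'$
for some $y'$, and $x = [b]y'$.
\end{proof}

\section{Expansions and Gauss norms}
\label{sec:Gauss}

We next define the Gauss norms on $A_C$ centred at $\theta$, and show that any
point of the corresponding disc can serve as the centre.

\begin{defn}
For $x, \eta \in W(S)$ and $a_0,a_1,\ldots \in S$, we write
$x \sim \sum_i [a_i]\eta^i$ if
\[
x \equiv \sum_{i<n} [a_i] \eta^i \pmod{\eta^n} \qquad (n=1,2,\dots).
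\]
We call this an \emph{expansion} of $x$ in $\eta$. A homomorphism $S \to S'$
carries expansions to expansions.
\end{defn}

\begin{hypothesis}
In the rest of \S\ref{sec:Gauss}, fix a geometric field $C$, write $V,A$ for
$V_C,A_C$, and let $\xi$ be any generator of $\ker \theta$.
\end{hypothesis}

Every $x \in A$ has an expansion in $\xi$: choose $a_0$ with
$a_0^\sharp = \theta(x)$, and continue with $(x-[a_0])/\xi$. The expansion is
not unique, but the running maxima of the $|a_i|$ are.

\begin{lemma} \label{L:ideal}
Suppose that $x \sim \sum_i [a_i]\xi^i$. For $b \in V$ and $n \geq 0$, we have
$x \in ([b], \xi^{n+1})$ if and only if $|a_0|,\dots,|a_n| \leq |b|$.
\end{lemma}
\begin{proof}
The inequalities imply that $b$ divides $a_0,\dots,a_n$, so they are
sufficient. Conversely, suppose that $x \in ([b],\xi^{n+1})$, and that
$j \leq n$ is the first index with $|a_j| > |b|$. Then
$\xi^j([a_j] - \xi z) \in ([b])$ for some $z \in A$. By
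Lemma~\ref{L:kernel}(c), we may cancel $\xi^j$. Applying $\theta$ then gives
$|a_j| \leq |b|$, a contradiction.
\end{proof}

\begin{theorem} \label{T:Gauss}
For $r \in [0,1)$ and $x \sim \sum_i [a_i]\xi^i$, the number
\[
|x|_r = \max_i \{|a_i| r^i\}
\]
depends neither on $\xi$ nor on the expansion. The function $|\cdot|_r$ is a
multiplicative seminorm on $A$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:ideal}, $N_n(x) = \max_{i \leq n} |a_i|$ is the least value of
$|b|$ for which $x$ belongs to $[b]A + (\ker \theta)^{n+1}$. So $N_n$ is
independent of all choices. It is a seminorm because the ideals $[b]A$ are
totally ordered. The same two statements follow for
$|x|_r = \max_n \{N_n(x) r^n\}$.

Let $y \sim \sum_i [b_i]\xi^i$. Multiplying the two expansions modulo $\xi^n$
gives $|xy|_r \leq \max\{|x|_r|y|_r, r^n\}$ for all $n$, so
$|xy|_r \leq |x|_r|y|_r$. For the reverse inequality, assume that
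$|x|_r|y|_r > 0$. Let $j,k$ be the first indices at which the maxima defining
$|x|_r, |y|_r$ are attained, and put
\[
x' = x - \sum_{i<j} [a_i]\xi^i, \qquad y' = y - \sum_{i<k} [b_i]\xi^i.
\]
Then $|x-x'|_r < |x|_r$ and $|y-y'|_r < |y|_r$, so
$|xy-x'y'|_r < |x|_r|y|_r$. But $x'y'$ has an expansion beginning with
$[a_jb_k]\xi^{j+k}$, so $|x'y'|_r \geq |x|_r|y|_r$. Hence
$|xy|_r \geq |x|_r|y|_r$.
\end{proof}

Note that $|x|_r$ is continuous and nondecreasing in $r$, and that
\begin{equation} \label{eq:values}
|x|_0 = |\theta(x)|, \qquad |[a]|_r = |a|, \qquad |\xi|_r = r.
\end{equation}

\begin{lemma} \label{L:centre}
Let $\eta = p - [v]$, where $v \in V$ and $|v| < 1$. Put
$s = |\theta(\eta)| < 1$.
\begin{enumerate}
\item[(a)]
For $r \in [0,1)$, we have $|\eta|_r = \max\{r,s\}$.
\item[(b)]
For $r \in [s,1)$ and $x \sim \sum_i [b_i]\eta^i$, we have
$|x|_r = \max_i \{|b_i| r^i\}$.
\end{enumerate}
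\end{lemma}
\begin{proof}
Choose $u$ with $u^\sharp = p$, and write $\eta = [a] + w(p-[u])$, so that
$|a| = s$. The elements $u,v,a$ vanish in the residue field $\kappa$ of the
local ring $V$. Thus $p = wp$ in $W(\kappa)$, so $w$ maps to $1$ there and is a
unit in $A$. We may therefore take $\xi = w(p-[u])$ as our generator. Now
$\eta = [a] + \xi$, which gives (a).

In (b), we may assume by continuity that $r>s$. Then
$|\eta^i - \xi^i|_r \leq (s/r) r^i$ for all $i$. Hence
$\sum_{i<n} [b_i]\eta^i$ has the same seminorm as $\sum_{i<n} [b_i]\xi^i$,
namely $\max_{i<n}\{|b_i|r^i\}$. The first sum differs from $x$ by an element
of seminorm at most $r^n$; let $n \to \infty$.
\end{proof}

\section{The deformation retraction}
\label{sec:homotopy}

We obtain the homotopy by pulling these Gauss norms back to $W(R)$.

\begin{defn} \label{D:H}
A \emph{realization} of $\beta \in \calM(W(R))$ is a homomorphism
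$f: W(R) \to \gotho_C$, with $C$ a geometric field, such that
$|f(x)| = \beta(x)$ for all $x$. There is a realization $f_\beta$ with values
in a completed algebraic closure $C_\beta$ of $\calH(\beta)$. Given any
realization $f$, put
\[
H(\beta,t)(x) = |W(f^\flat)(x)|_{t/p} \qquad (t \in [0,1],\ x \in W(R)).
\]
By Theorem~\ref{T:Gauss}, and by Lemma~\ref{L:centre}(a) with $v=0$, we have
$|\cdot|_{t/p} \in \calM(A_C)$. Hence $H(\beta,t) \in \calM(W(R))$.
\end{defn}

\begin{lemma} \label{L:natural}
The seminorm $H(\beta,t)$ does not depend on $f$. If $g: W(R) \to W(S)$ is
induced by a homomorphism $R \to S$, then $H(g^*\gamma,t) = g^* H(\gamma,t)$
for all $\gamma \in \calM(W(S))$.
\end{lemma}
\begin{proof}
The absolute value of $\calH(\beta)$ extends uniquely to an algebraic closure,
so $f$ is the composite of $f_\beta$ with an isometric embedding
$C_\beta \to C$. This embedding induces an isometric map
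$j: V_{C_\beta} \to V_C$ with $f^\flat = j \circ f_\beta^\flat$. If
$u^\sharp = p$, then $j(u)^\sharp = p$. So $W(j)$ carries expansions in the
generator $p-[u]$ to expansions in the generator $p-[j(u)]$, and preserves
every $|\cdot|_r$. This proves the first claim. For the second, compose a
realization of $\gamma$ with $g$.
\end{proof}

The next lemma is our replacement for Berkovich's formula.

\begin{lemma} \label{L:formula}
Let $\gamma \in \calM(W(S))$, let $\eta = p-[v]$ with $v \in S$, and suppose
that $x \sim \sum_i [a_i]\eta^i$ in $W(S)$. For $t \in [0,1]$ with
$\gamma(\eta) \leq t/p$, we have
\[
H(\gamma,t)(x) = \max_i \{\gamma([a_i]) (t/p)^i\}.
\]
\end{lemma}
\begin{proof}
Let $f$ realize $\gamma$. Then $|f^\flat(a)| = \gamma([a])$ for all $a \in S$;
in particular, $|f^\flat(v)| \leq \max\{\gamma(p),\gamma(\eta)\} < 1$. Apply
Lemma~\ref{L:centre}(b) to the image of the expansion under $W(f^\flat)$, with
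$s = \gamma(\eta)$ and $r = t/p$.
\end{proof}

\begin{theorem}[Kedlaya] \label{T:main}
For any perfect $\Fp$-algebra $R$, the formulas
\[
\mu(\beta)(a) = \beta([a]), \qquad
\lambda(\alpha)\Big( \sum_i p^i[a_i] \Big) = \max_i \{p^{-i}\alpha(a_i)\}
\]
define continuous maps $\mu: \calM(W(R)) \to \calM(R)$ and
$\lambda: \calM(R) \to \calM(W(R))$ with $\mu \circ \lambda = \id$. Moreover,
$H: \calM(W(R)) \times [0,1] \to \calM(W(R))$ is continuous, and the following
identities hold for all $\beta \in \calM(W(R))$ and $s,t \in [0,1]$:
\begin{enumerate}
\item[(a)] $H(\beta,0) = \beta$;
\item[(b)] $H(\beta,1) = \lambda(\mu(\beta))$;
\item[(c)] $\mu(H(\beta,t)) = \mu(\beta)$;
\item[(d)] $H(H(\beta,s),t) = H(\beta,\max\{s,t\})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f: W(R) \to \gotho_C$ realize $\beta$. Then
$\mu(\beta) = |f^\flat(\cdot)|$ belongs to $\calM(R)$, and $\mu$ is visibly
continuous. Identities (a) and (c) follow from \eqref{eq:values}. Identity (b),
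as an equality of functions on $W(R)$, is Lemma~\ref{L:formula} with $\eta=p$
and $t=1$.

For (d), put $\gamma_t = |\cdot|_{t/p} \in \calM(A_C)$, so that
$H(\beta,t) = W(f^\flat)^* \gamma_t$. By Lemma~\ref{L:natural}, it is enough to
show that $H(\gamma_s,t) = \gamma_{\max\{s,t\}}$. For $t \geq s$, this is
Lemma~\ref{L:formula} with $\eta$ a generator $p-[u]$ of $\ker \theta$, since
$\gamma_s(\eta) = s/p$. For $t \leq s$, it follows from
\[
\gamma_s = H(\gamma_s,0) \leq H(\gamma_s,t) \leq H(\gamma_s,s) = \gamma_s.
\]

To prove that $H$ is continuous, choose for each $\beta \in \calM(W(R))$ an
element $u_\beta \in V_{C_\beta}$ with $u_\beta^\sharp = p$. Put
\[
S = \prod_\beta V_{C_\beta}, \qquad
\eta = p - [(u_\beta)_\beta] \in W(S) = \prod_\beta A_{C_\beta}, \qquad
Z = \{\gamma \in \calM(W(S)): \gamma(\eta) = 0\}.
\]
The maps $f_\beta^\flat$ induce a homomorphism $g: W(R) \to W(S)$. The map
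$g^*: Z \to \calM(W(R))$ is surjective, because $\beta$ is the image of the
seminorm $y \mapsto |\theta(y_\beta)|$. Thus
\[
g^* \times \id: Z \times [0,1] \to \calM(W(R)) \times [0,1]
\]
is a continuous surjection of compact Hausdorff spaces, hence a quotient map.
Now fix $x \in W(R)$. By choosing an expansion in each factor $A_{C_\beta}$, we
obtain an expansion $g(x) \sim \sum_i [a_i]\eta^i$ in $W(S)$. By
Lemmas~\ref{L:natural} and~\ref{L:formula},
\[
H(g^*\gamma,t)(x) = \max_i \{\gamma([a_i]) (t/p)^i\}
\qquad (\gamma \in Z,\ t \in [0,1]).
\]
The $i$-th term is continuous in $(\gamma,t)$ and bounded by $p^{-i}$, so the
maximum is continuous. Hence so is $H$.

Finally, for $\alpha \in \calM(R)$, let $\alpha_0$ be its pullback along
$W(R) \to R$. Then $\mu(\alpha_0) = \alpha$, so
$\lambda(\alpha) = H(\alpha_0,1)$ by (b). This shows that $\lambda$ takes values
in $\calM(W(R))$ and is continuous, and (c) gives
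$\mu(\lambda(\alpha)) = \alpha$.
\end{proof}

\begin{cor}
For every subset $U$ of $\calM(R)$, the map $\lambda$ embeds $U$ as a strong
deformation retract of $\mu^{-1}(U)$.
\end{cor}
\begin{proof}
The map $\lambda$ is an embedding because it has the continuous left inverse
$\mu$. By (c), $H$ preserves $\mu^{-1}(U)$. By (a) and (b), it joins the
identity to $\lambda \circ \mu$. By (b) and (d), it fixes each point of
$\lambda(U)$ at all times.
\end{proof}

\section{Comparison with quotient norms}
\label{sec:quotient}

In \cite[Definitions~5.2 and~7.5]{kedlaya}, the homotopy is defined as follows.
Let $S$ be the perfect closure of a polynomial ring $R[v]$, and put
$\eta = p-[v]$. Extend $\beta$ to $\gamma \in \calM(W(S))$ with
$\gamma(\eta) = 0$; one can do this by sending $v$ to $u_\beta$. Put
$L = \lambda(\mu(\gamma))$, and restrict to $W(R)$ the quotient seminorm
\[
Q(x) = \inf \Big\{ \max_i \{L(x_i)(t/p)^i\} :
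x = \sum_{i=0}^n x_i \eta^i, \ n \geq 0, \ x_i \in W(S) \Big\}.
\]
By Lemma~\ref{L:natural} and the following lemma, the result is our
$H(\beta,t)$. The division step in the proof comes from
\cite[Lemma~5.5]{kedlaya}; it is needed here only to match the two definitions.

\begin{lemma}
With notation as above, $Q = H(\gamma,t)$.
\end{lemma}
\begin{proof}
We have $H(\gamma,t) \leq H(\gamma,1) = L$ and $H(\gamma,t)(\eta) = t/p$, so
$H(\gamma,t) \leq Q \leq L$. It thus suffices to prove equality on an $L$-dense
subset of $W(S)$.

Call $y$ \emph{stable} if $y=0$ or $L(y-[a]) < L([a])$ for some $a \in S$. Let
$x = \sum_i y_i\eta^i$ be a finite sum with all $y_i$ stable, and put
$M = \max_i\{L(y_i)(t/p)^i\}$, so that $Q(x) \leq M$. If $M>0$, replacing each
nonzero $y_i$ by the corresponding $[a_i]$ changes $x$ by an element of
$H(\gamma,t)$-seminorm less than $M$. Lemma~\ref{L:formula} then gives
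$H(\gamma,t)(x) = M$. So $Q(x) = H(\gamma,t)(x)$, whether or not $M>0$.

It remains to see that such sums are dense. Put
$\Lambda(\sum_i p^i[a_i]) = \sup_i \gamma([a_i])$. This is a seminorm: if $f$
realizes $\gamma$, it equals $\lim_{r \to 1} |W(f^\flat)(\cdot)|_r$ by
Lemma~\ref{L:centre}(b). Any $x = [a]+pz$ is congruent modulo $\eta$ to
$y = [a]+[v]z$, and $L([v]z) \leq \Lambda([v]z) \leq \Lambda(x)/p$. Hence either
$y$ is stable or $\Lambda(y) \leq \Lambda(x)/p$. Repeating this at most $n$
times, we reach a representative $y$ which is stable or satisfies
$L(y) \leq p^{-n}$. We can therefore write any $x$ as
$\sum_{i<n} y_i\eta^i + x'\eta^n$ with each $y_i$ of one of these two kinds.
Dropping the last term and the unstable terms changes $x$ by at most $p^{-n}$
under $L$.
\end{proof}

\section{Domination in fibres}
\label{sec:fibres}

We finish by showing that $H$ accounts for all comparisons within a fibre of
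$\mu$. As in \cite[\S 8]{kedlaya}, we pass to an algebraic closure and descend
using products of conjugates. In place of the factorization theorem of
\cite[Theorem~6.8]{kedlaya} and \cite{fargues-fontaine}, we use factorization
modulo $p^{n+1}$, which follows from a dimension count.

This section uses two further standard facts: for $C$ a geometric field,
$\Frac V_C$ is complete and algebraically closed, and $\sharp$ is continuous.
See \cite[Lemma~3.4, Theorem~3.7]{scholze}; in characteristic $p$, one simply
has $V_C = \gotho_C$.

\begin{hypothesis}
Fix $\alpha \in \calM(R)$, and let $F$ be an algebraic closure of the perfect
field $K = \calH(\alpha)$. Let $\gotho$ be the valuation ring of $F$, with
maximal ideal $\gothm$. Let $X$ be the set of $\beta \in \calM(W(\gotho))$ with
$\beta([a]) = |a|$ for all $a \in \gotho$. For $v \in \gothm$, put
$\eta_v = p-[v]$.
\end{hypothesis}

By Theorem~\ref{T:main}(c), $H$ preserves $X$. By Lemma~\ref{L:centre}(a),
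\begin{equation} \label{eq:linear}
H(\beta,pr)(\eta_v) = \max\{\beta(\eta_v), r\}
\qquad (\beta \in X,\ v \in \gothm,\ r \in [0,p^{-1}]).
\end{equation}

\begin{lemma} \label{L:determined}
A point $\beta \in X$ is determined by the numbers $\beta(\eta_v)$ for
$v \in \gothm$.
\end{lemma}
\begin{proof}
Fix $n \geq 1$. Over the perfect closure of
$\Fp[a_1,b_1,\dots,a_n,b_n]$, write
\[
\prod_{i=1}^n (p[b_i] - [a_i]) = \sum_j p^j [P_j].
\]
Each $P_j$ is homogeneous of degree $1$ in each pair $(a_i,b_i)$. At a point
over a perfect field where no pair is $(0,0)$, the product has $p$-adic
valuation at most $n$, so $P_0,\dots,P_n$ do not all vanish. Hence for a large
power $q$ of $p$, the polynomials $P_0^q,\dots,P_n^q$ define a morphism
$(\PP^1_F)^n \to \PP^n_F$. It pulls $\calO(1)$ back to the ample bundle
$\calO(q,\dots,q)$, so it is finite, and therefore surjective.

Given $x = \sum_j p^j[x_j] \in W(\gotho)$, we can thus find $a_i,b_i,c \in F$
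with $\max\{|a_i|,|b_i|\} = 1$ and $x_j = cP_j(a,b)$ for $j \leq n$. By the
nonvanishing over $\gotho/\gothm$, one of these $P_j(a,b)$ is a unit, so
$c \in \gotho$. We obtain
\[
x \equiv [c] \prod_{i=1}^n (p[b_i]-[a_i]) \pmod{p^{n+1}W(\gotho)}.
\]
Each factor in the product is a unit or a unit times some $\eta_v$. So the
numbers $\beta(\eta_v)$ determine $\max\{\beta(x),p^{-n-1}\}$; let
$n \to \infty$.
\end{proof}

\begin{lemma} \label{L:close}
For $\beta,\gamma \in X$ and $v \in \gothm$, put
$m = \max\{\beta(\eta_v),\gamma(\eta_v)\}$. Then
$\max\{\beta(x),m\} = \max\{\gamma(x),m\}$ for all $x \in W(\gotho)$.
\end{lemma}
\begin{proof}
If $x \in ([v]^n,\eta_v)$ for all $n$, both sides equal $m$. Otherwise, let $n$
be the largest such exponent, and write
\[
x \equiv [v]^n([a]+pz) \equiv [v]^n([a]+[v]z) \pmod{\eta_v}.
\]
Maximality of $n$ forces $|a|>|v|$, so both sides equal $\max\{|v^na|,m\}$.
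\end{proof}

\begin{defn}
The \emph{radius} $r(\beta)$ of $\beta \in \calM(W(R))$ is the largest
$t \in [0,1]$ with $H(\beta,t) = \beta$. It exists by Theorem~\ref{T:main}.
\end{defn}

\begin{theorem}[Kedlaya] \label{T:tree}
If $\beta, \gamma \in \mu^{-1}(\alpha)$ and $\beta \geq \gamma$, then
$\beta = H(\gamma,r(\beta))$. In particular, the points of $\mu^{-1}(\alpha)$
dominating a given one are totally ordered.
\end{theorem}
\begin{proof}
For $f$ a realization of $\beta$, the map $f^\flat$ factors through an isometric
embedding $\gotho \to V_C$. Pulling back $|\theta(\cdot)|$ gives
$\tilde{\beta} \in X$ restricting to $\beta$. Define $\tilde{\gamma}$ likewise.
We have $\tilde{\beta} \geq \tilde{\gamma}$ on $W(\gotho_K)$. Indeed, for finite
sums $\sum_i p^i[a_i]$ with $a_i \in \gotho_K \cap \Frac(R/\ker\alpha)$, this
follows by clearing denominators; and such sums are dense for both seminorms
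because $\sharp$ is continuous.

Take any $v \in \gothm$ for which $r = \tilde{\beta}(\eta_v)$ is at most
$p^{-1}$; for example, $v=0$ qualifies. After replacing $\tilde{\gamma}$ by a
$\Gal(F/K)$-conjugate, we may assume that
$\tilde{\gamma}(\eta_v) \leq \tilde{\gamma}(\eta_w)$ for every conjugate $w$ of
$v$. Suppose that $\tilde{\gamma}(\eta_v) > r$. Then Lemma~\ref{L:close} gives
$\tilde{\beta}(\eta_w) \leq \tilde{\gamma}(\eta_w)$ for every conjugate $w$. The
right sides are positive, and the inequality is strict for $w=v$. So
$y = \prod_w \eta_w \in W(\gotho_K)$ satisfies
$\tilde{\beta}(y) < \tilde{\gamma}(y)$, a contradiction.

Hence $\tilde{\gamma}(\eta_v) \leq r$. By Lemma~\ref{L:close} and
\eqref{eq:linear}, the points $H(\tilde{\beta},pr)$ and $H(\tilde{\gamma},pr)$
agree on $\eta_w$ for all $w \in \gothm$, so they are equal by
Lemma~\ref{L:determined}. Restricting to $W(R)$ gives
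$H(\beta,pr) = H(\gamma,pr)$. Now vary $v$ so that $r$ tends to
$\rho = \inf_v \tilde{\beta}(\eta_v)$; we get $H(\beta,p\rho) = H(\gamma,p\rho)$.
On the other hand, $H(\tilde{\beta},p\rho) = \tilde{\beta}$ by
\eqref{eq:linear} and Lemma~\ref{L:determined}. Thus $p\rho \leq r(\beta)$ and
$\beta = H(\gamma,p\rho)$. Apply $H(\cdot,r(\beta))$ to both sides and use
Theorem~\ref{T:main}(d).
\end{proof}

\begin{thebibliography}{99}

\bibitem{berkovich}
V.G. Berkovich, \textit{Spectral Theory and Analytic Geometry over
Non-Archimedean Fields}, Math. Surveys and Monographs 33, Amer. Math. Soc., 1990.

\bibitem{bhatt-scholze}
B. Bhatt and P. Scholze, Projectivity of the Witt vector affine Grassmannian,
\textit{Invent. Math.} \textbf{209} (2017), 329--423.

\bibitem{fargues-fontaine}
L. Fargues and J.-M. Fontaine, Courbes et fibr\'es vectoriels en th\'eorie de
Hodge $p$-adique, \textit{Ast\'erisque} \textbf{406} (2018).

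\bibitem{fontaine}
J.-M. Fontaine, Le corps des p\'eriodes $p$-adiques, \textit{Ast\'erisque}
\textbf{223} (1994), 59--111.

\bibitem{jonsson-mustata}
M. Jonsson and M. Musta\c{t}\u{a}, Valuations and asymptotic invariants for
sequences of ideals, \textit{Ann. Inst. Fourier} \textbf{62} (2012), 2145--2209.

\bibitem{kedlaya}
K.S. Kedlaya, Nonarchimedean geometry of Witt vectors, \textit{Nagoya Math. J.}
\textbf{209} (2013), 111--165; arXiv:1004.0466. Numbering refers to the version
of February 15, 2012.

\bibitem{kedlaya-noetherian}
K.S. Kedlaya, Noetherian properties of Fargues--Fontaine curves,
arXiv:1410.5160.

\bibitem{lurie}
J. Lurie, \textit{The Fargues--Fontaine Curve}, course notes, 2018,
Lectures 15--16.

\bibitem{scholze}
P. Scholze, Perfectoid spaces, \textit{Publ. Math. IH\'ES} \textbf{116} (2012),
245--313.

\bibitem{scholze-motives}
P. Scholze, Berkovich motives, arXiv:2412.03382.

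\bibitem{serre}
J.-P. Serre, \textit{Local Fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem{wear}
P. Wear, Properties of extended Robba rings, arXiv:1709.06221.

\end{thebibliography}

\end{document}
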